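\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\hl}{(-\Delta)^{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tz}{\tilde z}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{bem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{satz}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title{The Berestycki--Caffarelli--Nirenberg problem in Lipschitz epigraphs\\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

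\begin{document}
\maketitle

\begin{abstract}
Fix $N\geq2$, $s\in(0,1)$ and a nonlinearity $f$ of Allen--Cahn type. We show that if $\Omega\subset\R^N$ is the epigraph of a globally Lipschitz function of class $C^2$ and the problem
\[
\left\{\begin{aligned}
\hl u&=f(u),\quad u>0 &&\text{ in $\Omega$;}\\
u&=0 &&\text{ in $\R^N\setminus\Omega$;}\\
(\partial_\nu)_s u&=\text{const.} &&\text{ on $\partial\Omega$}
\end{aligned}\right.
\]
has a bounded solution, then $\Omega$ is a half-space and $u$ is one-dimensional. There is no restriction on $N$ or $s$, and the epigraph is not assumed to be flat at infinity. The conclusion extends to uniformly regular open sets, possibly disconnected, that lie between two translates of a Lipschitz epigraph. The proof compares $u$ with its translates, by means of a nonlocal Hopf lemma and a Liouville theorem for the slopes of the level sets.
\end{abstract}

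\section{Introduction}
Let $\Omega=\{(x',x_N)\in\R^N: x_N>\varphi(x')\}$, where $\varphi$ is smooth and globally Lipschitz. In \cite{BCN}, Berestycki, Caffarelli and Nirenberg studied bounded solutions of
\begin{equation}\label{local}
\left\{\begin{aligned}
-\Delta u&=f(u),\quad u>0 &&\text{ in $\Omega$;}\\
u&=0,\quad \partial_\nu u=\text{const.} &&\text{ on $\partial\Omega$.}
\end{aligned}\right.
\end{equation}
Their nonlinearity is modelled on $f(u)=u-u^3$. It is locally Lipschitz and, after a normalization, satisfies
\begin{itemize}
\item[(f1)] $f>0$ in $(0,1)$ and $f\leq0$ in $[1,\infty)$;
\item[(f2)] $f(t)\geq \delta_0t$ in $[0,t_0]$ for some $\delta_0,t_0>0$;
\item[(f3)] $f$ is nonincreasing in $[t_1,1]$ for some $t_1<1$.
\end{itemize}
They proved that $\Omega$ is a half-space provided that it is flat at infinity, in the sense that
\begin{equation}\label{flat}
\lim_{|x'|\to\infty}\big(\varphi(x'+\tau)-\varphi(x')\big)=0\qquad\text{for all }\tau\in\R^{N-1}.
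\end{equation}
They also conjectured an extension of Serrin's theorem \cite{Se} to unbounded domains, according to which \eqref{flat} should be superfluous. For Lipschitz epigraphs this was confirmed by Farina and Valdinoci \cite{FV} when $N\leq3$, and by Wang and Wei \cite{WW}, for Allen--Cahn nonlinearities, in every dimension. The Lipschitz bound matters: del Pino, Pacard and Wei \cite{dPPW} found non-flat epigraphs carrying a solution when $N\geq9$. For other classes of domains see \cite{RRS,Si}.

This paper is concerned with the same question for the fractional Laplacian
\[
\hl u(x)=P.V.\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,\qquad K(x)=c_{N,s}|x|^{-N-2s},
\]
where $s\in(0,1)$ and $c_{N,s}>0$ is the usual constant. The problem reads
\[
(\ast)\quad\left\{\begin{aligned}
\hl u&=f(u),\quad u>0 &&\text{ in $\Omega$;}\\
u&=0 &&\text{ in $\R^N\setminus\Omega$;}\\
(\partial_\nu)_su&=-b &&\text{ on $\partial\Omega$.}
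\end{aligned}\right.
\]
Here $b$ is a constant, $\nu$ is the outer unit normal, and
\[
(\partial_\nu)_su(x_0)=-\lim_{t\to0^+}t^{-s}u(x_0-t\nu(x_0)).
\]
For bounded $\Omega$, Fall and Jarohs \cite{FJ} showed that $\Omega$ must be a ball; see \cite{Ba,DPTV,SV} for later developments. For epigraphs, the closest earlier result is due to Dipierro, Soave and Valdinoci \cite{DSV}. They extended the theorem of \cite{BCN} to $(\ast)$, again under the assumption \eqref{flat}. To our knowledge it has remained open whether this assumption can be removed. We show that it can.

\begin{satz}\label{main}
Let $N\geq2$ and $s\in(0,1)$. Let $\Omega\subset\R^N$ be the epigraph of a globally Lipschitz function $\varphi\in C^2(\R^{N-1})$, and let $f$ be locally Lipschitz and satisfy {\rm(f1)--(f3)}. If $(\ast)$ has a bounded solution $u$, then $\Omega$ is a half-space and $u$ depends only on the distance to $\partial\Omega$.
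\end{satz}

We follow the approach of \cite{FJ}, which is to compare $u$ with a congruent copy of itself, directly at the level of the nonlocal operator. The main tool there is a Hopf lemma whose barrier is fed by the mass of the function at a distance. It makes the fractional normal derivatives of two ordered copies differ at a contact point, which the overdetermined condition forbids. We use translations in place of reflections, and a scale-invariant form of this lemma. It gives uniform $C^s$ bounds with no control on the curvature of $\partial\Omega$, monotonicity in a cone of directions, and lower bounds for $\partial_Nu$.

Without \eqref{flat}, the translates may touch only at infinity, and this alone is not contradictory. We therefore measure the vertical gap between the level sets of two translates. The overdetermined condition says exactly that this gap has no flux through the boundary. In the limit, the slopes $-\partial_iu/\partial_Nu$ satisfy energy inequalities for a nonlocal form with weight $\partial_Nu$, and we prove that they are constant. The weight is singular at $\partial\Omega$ and may decay slowly far from it. The distant region is controlled, once more, by its direct interaction with a fixed layer near $\partial\Omega$.

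The reduction to a Liouville theorem for $\partial_iu/\partial_Nu$ is a known strategy. It was used for entire solutions with Lipschitz level sets by Barlow, Bass and Gui \cite{BBG}, and for nonlocal equations in the plane in \cite{HRSV}. Its prototype is Moser's proof that Lipschitz minimal graphs are flat \cite{Mo}; nonlocal versions of that theorem are in \cite{CC,FV2}. Our iteration is of De Giorgi--Moser type, with a logarithmic estimate as in \cite{DKP}, and the boundary flux is of the kind that appears in the Pohozaev identity of \cite{RS2}. We use no extension, no blow-down and no improvement of flatness.

The second theorem allows more general nonlinearities, and sets that are not known in advance to be epigraphs.

\begin{satz}\label{main2}
Let $N\geq2$, $s\in(0,1)$, and let $\Omega\subset\R^N$ be an open set with $C^2$ boundary, not necessarily connected, such that
\begin{equation}\label{trap}
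\{x_N>\varphi(x')+A\}\subset\Omega\subset\{x_N>\varphi(x')\}
\end{equation}
for some globally Lipschitz $\varphi$ and some $A\geq0$. If $A>0$, assume also that $\Omega$ satisfies interior and exterior ball conditions with a uniform radius. Let $f$ be locally Lipschitz with $f(0)\geq0=f(1)$ and {\rm(f3)}. Suppose that $(\ast)$ has a solution $u\leq1$ such that
\begin{equation}\label{limit}
u(x)\to1\quad\text{uniformly as }\dist(x,\R^N\setminus\Omega)\to\infty.
\end{equation}
Then $\Omega$ is a half-space and $u$ depends only on the distance to $\partial\Omega$.
\end{satz}

\begin{bem}
Under (f1)--(f3), every bounded solution satisfies $u\leq1$ and \eqref{limit}; see Corollary \ref{cor-lim}. Theorem \ref{main2} also covers bistable and ignition nonlinearities, for solutions with these two properties. We make no claim about epigraphs that are not at bounded distance from a Lipschitz one.
\end{bem}

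Section \ref{defs} fixes the notation and recalls the regularity results that we use. Section \ref{max} contains the maximum principles and the sliding argument. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{main2} in Section \ref{gen}. A Poincar\'e inequality is deferred to the Appendix.

\section{Definitions and Notation}\label{defs}
We put $n=N-1$, $x=(x',x_N)$ and $u_i=\partial_iu$. Balls in $\R^N$ and $\R^n$ are denoted by $B_r(x)$ and $B'_r(a)$. The mean value of $w$ over $V$ with respect to Lebesgue measure is $(w)_V$, and $\delta(x)=\dist(x,\R^N\setminus\Omega)$. For $B=B_r(x_0)$, the function
\[
\psi_B(x)=\gamma_{N,s}(r^2-|x-x_0|^2)_+^s
\]
solves $\hl\psi_B=1$ in $B$ for a suitable $\gamma_{N,s}>0$; see \cite{Dy}.

A solution of $(\ast)$ is a bounded continuous function on $\R^N$ that satisfies the equation in $\Omega$ in the sense of distributions and the other conditions pointwise. We use three standard facts. For the first two see \cite{FR,RS1}, and for the third see \cite{RS3}.
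\begin{itemize}
\item[(R1)] If $w$ is bounded and continuous and $\hl w=q\in L^\infty$ in $B_r(x)$, then
\[
\sup_{B_{r/2}(x)}|w|+r^s[w]_{C^s(B_{r/2}(x))}\leq Cr^{2s}\Big(\int_{\R^N}\frac{|w(y)|\,dy}{(r+|y-x|)^{N+2s}}+\|q\|_{\infty}\Big).
\]
\item[(R2)] If moreover $r=1$ and $q=F(w)$ with $F$ Lipschitz, then $w\in C^\beta(B_{1/4}(x))$ for all $\beta<1+2s$. The norm is bounded in terms of the right-hand side above and the Lipschitz constant of $F$. In particular, solutions of $(\ast)$ belong to $C^1(\Omega)$ and satisfy the equation pointwise.
\item[(R3)] If $\partial\Omega$ is $C^2$ and $u$ solves $(\ast)$, then $u/\delta^s$ is locally H\"older continuous in $\overline\Omega$. Under uniform interior and exterior ball conditions, the H\"older bound near $\partial\Omega$ is uniform.
\end{itemize}
Thus the overdetermined condition means that $u/\delta^s=b$ on $\partial\Omega$.

We say that \emph{{\rm(H)} holds} if $\partial\Omega$ is $C^2$, \eqref{trap} is satisfied, and $f$ and $u$ are as in Theorem \ref{main2}. The uniform ball conditions are not part of (H). We let $L\geq1$ be a Lipschitz constant of $\varphi$ and $\Lambda$ one of $f$ on $[0,1]$, and we take $t_1\geq\frac12$. Put
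\[
\varrho(x)=x_N-\varphi(x'),\qquad \cC=\{\xi\in\R^N:\xi_N>L|\xi'|\}.
\]
Then
\begin{equation}\label{rho}
\varrho(x+\xi)\geq\varrho(x)+\xi_N-L|\xi'|,\qquad\text{and}\qquad \frac{\varrho-A}{1+L}\leq\delta\leq\varrho\ \text{ in }\Omega.
\end{equation}
Under (H) we fix $D_0>A$ such that $u>t_1$ in $\{\varrho\geq D_0\}$. The letters $c,C$ denote positive constants that may depend on $N,s,f,L,A$ and $u$.

Finally, for $R\geq1$ we set
\[
\lambda(R)=\begin{cases}R^{-1-2s}&\text{if }s<\frac12,\\ R^{-2}(1+\log R)&\text{if }s=\frac12,\\ R^{-2}&\text{if }s>\frac12.\end{cases}
\]
The function $R\lambda(R)$ is nonincreasing, and $R^{-1-2s}\leq\lambda(R)\leq1/R$. Since $s^2-2s>-1$, we also have
\begin{equation}\label{lam}
R^{-2}\int_0^Rr^{-2s}\min\{1,r\}^{s^2}dr\leq C\lambda(R).
\end{equation}

\section{Maximum principles and sliding}\label{max}
In the next two statements $v$ is bounded and continuous in $\R^N$. It is of class $C^\beta$, for some $\beta>2s$, near the points where $\hl v$ is evaluated. Maximum principles like the first one appear in \cite{DSV}.

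\begin{prop}[Weak maximum principle]\label{wmp}
Let $U\subset\R^N$ be an open set whose complement contains an infinite open cone. If $v\geq0$ in $\R^N\setminus U$ and $\hl v\geq0$ in $U\cap\{v<0\}$, then $v\geq0$ in $\R^N$.
\end{prop}
\begin{proof}
Suppose that $\inf v=-M<0$. Fix $\zeta\in C_c^\infty(B_1(0))$ with $0\leq\zeta\leq1=\zeta(0)$. Given $\e\in(0,M/2)$, choose $x_0$ with $v(x_0)<-M+\e$, and then $R$ so large that $B_R(x_0)$ contains the vertex of the cone. The function $w=v-\e\zeta((\cdot-x_0)/R)$ attains its global minimum at some $x\in B_R(x_0)$, and $w(x)<-M$. Hence $v(x)<0$ and $x\in U$. Since $w\geq-M/2$ outside $U$,
\[
0\leq\hl v(x)\leq C\e R^{-2s}-\frac M2\int_{\R^N\setminus U}K(x-y)\,dy\leq(C\e-cM)R^{-2s}.
\]
The constants do not depend on $\e$ or $R$, so this is false for small $\e$.
\end{proof}

The following is a scale-invariant variant of \cite[Proposition 3.3 and Remark 3.5]{FJ}.

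\begin{prop}[Hopf lemma]\label{hopf}
Let $B=B_r(x_0)$ with $r\leq1$. Suppose that $v\geq0$ in $\R^N$ and $\hl v\geq-\Lambda v$ in $B$. Then
\[
v\geq c\,m\,\psi_B,\qquad\text{where}\quad m=\int_{\R^N}\frac{v(y)\,dy}{(r+|y-x_0|)^{N+2s}}
\]
and $c=c(N,s,\Lambda)>0$. In particular $v(x_0)\geq c\,m\,r^{2s}$.
\end{prop}
\begin{proof}
Let $\e>0$ and suppose that $w=v-\e\psi_B$ is negative somewhere. Then $w$ has a negative global minimum at some $x\in B$. Since $w(y)-w(x)\geq w_+(y)$ and $|x-y|\leq r+|y-x_0|$,
\[
\hl w(x)\leq-c_{N,s}\int_{\R^N}\frac{w(y)\,dy}{(r+|y-x_0|)^{N+2s}}\leq-c_{N,s}m+C\e.
\]
On the other hand $v(x)<\e\gamma_{N,s}$, so $\hl w(x)\geq-\e(1+\Lambda\gamma_{N,s})$. Hence $\e>cm$ for a suitable $c$.
\end{proof}

Under (H), Proposition \ref{hopf} applies in every ball $B\subset\Omega$ of radius at most $1$ to the functions $u$ and $1-u$. It also applies to
\[
v_\xi:=u(\cdot+\xi)-u
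\]
whenever $v_\xi\geq0$ in $\R^N$, because in that case $\Omega+\xi\subset\Omega$.

The next statement is known for epigraphs \cite{DSV}; the argument goes back to \cite{BCN}.

\begin{cor}\label{cor-lim}
Let $\Omega$ have $C^2$ boundary and satisfy \eqref{trap}, and let $f$ be locally Lipschitz and satisfy {\rm(f1)--(f3)}. Then {\rm(H)} holds for every bounded solution $u$ of $(\ast)$.
\end{cor}
\begin{proof}
By continuity $f(0)\geq0=f(1)$. Proposition \ref{wmp}, applied to $1-u$ in $\Omega$, gives $u\leq1$.

Let $\theta\in(0,1)$. By (f1) and (f2) there is $\kappa>0$ with $f(t)\geq\kappa t$ in $[0,\theta]$. Choose $R$ so large that the first Dirichlet eigenvalue $\lambda_1$ of $\hl$ in a ball of radius $R$ is less than $\kappa$. If $\delta(x)>2R$, there is such a ball $B\subset\subset\Omega$ whose positive eigenfunction $\phi$ satisfies $\phi(x)=\max\phi=1$. The infimum $a$ of $u/\phi$ in $B$ is attained at some $y\in B$, and there $f(u(y))\leq\lambda_1u(y)$. Hence $\theta<u(y)\leq a\leq u(x)$, which proves \eqref{limit}.
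\end{proof}

\begin{cor}\label{cor-reg}
Assume {\rm(H)}. Then $b>0$, $[u]_{C^s(\R^N)}<\infty$, and
\begin{equation}\label{grad}
u\leq C\min\{\delta,1\}^s,\qquad|\nabla u|\leq C\min\{\delta,1\}^{s-1}\qquad\text{in }\Omega.
\end{equation}
Moreover $\inf_{\{\delta\geq r\}}u>0$ and $\sup_{\{\varrho\leq T\}}u<1$ for all $r,T>0$.
\end{cor}
\begin{proof}
Let $x\in\Omega$ with $r=\delta(x)\leq1$. The ball $B=B_r(x)$ is tangent to $\partial\Omega$ at some $x_0$, and $\psi_B(x_0-t\nu)=\gamma_{N,s}(2rt-t^2)^s$. Proposition \ref{hopf} gives
\[
b\geq c\,r^s\int_{\R^N}\frac{u(y)\,dy}{(r+|y-x|)^{N+2s}}>0.
\]
By (R1), $u(x)\leq Cr^s$ and $[u]_{C^s(B_{r/2}(x))}\leq C$. If $\delta(x)>1$, the same bounds hold with $r=1$. Together they imply $[u]_{C^s(\R^N)}<\infty$. The gradient bound follows from (R2) applied to $r^{-s}u(x+r\,\cdot)$ with $r=\min\{\delta(x),1\}$.

Since $u>t_1$ in $\{\varrho\geq D_0\}$, Proposition \ref{hopf} bounds $u$ from below in $\{\delta\geq r\}\cap\{\varrho\leq D_0\}$. Similarly, $1-u=1$ in $\{\varrho<0\}$, so $1-u$ is bounded from below in $\{\delta\geq r\}\cap\{\varrho\leq T\}$. For small $r$ we have $u\leq\frac12$ in $\{\delta<r\}$, and the last claim follows.
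\end{proof}

\begin{prop}[Sliding]\label{slide}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] Let $\xi\in\cC$ with $v_\xi\geq0$, and let $T>0$. There is $c=c(\xi,T)>0$ such that $v_\xi\geq c\,\psi_B$ for every ball $B=B_r(x)\subset\Omega$ with $r\leq1$ and $\varrho(x)\leq T$.
\item[(ii)] Suppose that
\begin{equation}\label{sep}
\inf_{x\in\partial\Omega}\delta(x+\xi)>0\qquad\text{for every $\xi\in\cC$ with }v_\xi\geq0.
\end{equation}
Then $v_\xi\geq0$ for all $\xi\in\overline\cC$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By \eqref{rho} there is an integer $j$, independent of $x$, such that $\varrho(y-j\xi)<0$ and $\varrho(y+j\xi)\geq D_0$ for all $y\in B_1(x)$. Then
\[
\sum_{i=-j}^{j-1}v_\xi(y+i\xi)=u(y+j\xi)-u(y-j\xi)>t_1 .
\]
Integrating over $B_1(x)$ bounds the quantity $m$ in Proposition \ref{hopf} from below, uniformly in $x$ and $r$.

(ii) Let $\Sigma=\Omega\cap\{\varrho\leq D_0\}$. We first note that if $\xi\in\cC$ and $v_\xi\geq0$ in $\Sigma$, then $v_\xi\geq0$ in $\R^N$. Indeed, $v_\xi\geq0$ outside $\Omega$. In $U=\{\varrho>D_0\}$ both $u$ and $u(\cdot+\xi)$ exceed $t_1$, so $\hl v_\xi\geq0$ in $U\cap\{v_\xi<0\}$ by (f3). Proposition \ref{wmp} applies.

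Fix $\tau\in\cC$. Since $\sup_\Sigma u<1$, \eqref{limit} gives $v_{t\tau}\geq0$ for all large $t$. Let $t^*$ be the infimum of those $t>0$ such that $v_{t'\tau}\geq0$ for all $t'\geq t$. Suppose that $t^*>0$, and put $\xi=t^*\tau$. Then $v_\xi\geq0$.

By \eqref{sep}, there is $r_1>0$ such that $\delta(x+\xi)\geq r_1$ whenever $x\in\Omega$ and $\delta(x)\leq r_1$. By Corollary \ref{cor-reg}, $v_\xi\geq c-C\delta^s$ at these points. So $v_\xi\geq c/2$ in $\Omega\cap\{\delta\leq r_2\}$ for some $r_2>0$. In $\Sigma\cap\{\delta\geq r_2\}$, part (i) gives a positive lower bound. Hence $\inf_\Sigma v_\xi>0$.

As $u$ is uniformly continuous, $v_{t\tau}>0$ in $\Sigma$ for $t$ close to $t^*$. This contradicts the definition of $t^*$. Thus $t^*=0$, and the claim follows by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
In view of Corollary \ref{cor-lim}, it suffices to prove the following.

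\begin{satz}[Theorem \ref{main2} for $A=0$]\label{epi}
Let $\Omega$ be the epigraph of a globally Lipschitz function $\varphi\in C^2(\R^n)$, and assume {\rm(H)}. Then $\varphi$ is affine and $u$ is a function of $x_N-\varphi(x')$.
\end{satz}

\begin{proof}
Since $A=0$, condition \eqref{sep} follows from \eqref{rho}. By Proposition \ref{slide},
\begin{equation}\label{cone}
u(x+\xi)\geq u(x)\qquad\text{for all }x\in\R^N,\ \xi\in\overline\cC.
\end{equation}
In particular $d\mu=u_N\,dx$ is a nonnegative measure on $\Omega$. For $V\subset\Omega$ we put
\[
\cE(w;V)=\int_V\int_V(w(x)-w(y))^2K(x-y)\,d\mu(x)\,d\mu(y),\qquad\cE(w)=\cE(w;\Omega).
\]
We also fix a layer near the boundary and its pieces,
\[
S=\{1<\varrho<2\},\qquad S_R(a)=\{x\in S:|x'-a|<R\}.
\]
The theorem rests on three lemmas, which are proved below.

\begin{lemma}\label{measure}
We have $u_N>0$ in $\Omega$ and $u_N\geq c$ in $S$. For every bounded $V\subset\Omega$ there is $c_V>0$ with $u_N\geq c_V\delta^{s-1}$ in $V$. Moreover, there is a bounded function $\omega$, with $\omega(D)\to0$ as $D\to\infty$, such that
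\begin{equation}\label{mu}
\mu\big(B_r(x)\cap\{\delta>D\}\big)\leq\omega(D)\,r^n\min\Big\{1,\frac r{1+\delta(x)}\Big\}^{s^2}
\end{equation}
for all $x\in\overline\Omega$, $r>0$ and $D\geq0$.
\end{lemma}

By \eqref{cone}, the slopes $\sigma_i=-u_i/u_N$, $1\leq i\leq n$, are continuous in $\Omega$ and bounded by $L$.

\begin{lemma}\label{energy}
Let $\sigma=\pm\sigma_i$, and let $\eta$ be a Lipschitz function on $\R^N$ with compact support. If $t\in\R$ and $w=(\sigma-t)_+$, then
\begin{equation}\label{cacc}
\cE(\eta w)\leq\int_\Omega\int_\Omega(\eta(x)-\eta(y))^2w(x)w(y)K(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}
If $M>\sup_\Omega\sigma$, then
\begin{equation}\label{log}
\cE\big(\log(M-\sigma);\Omega\cap\{\eta=1\}\big)\leq\cE(\eta).
\end{equation}
\end{lemma}

\begin{lemma}\label{liouville}
Let $\sigma$ be bounded and continuous in $\Omega$. If both $\sigma$ and $-\sigma$ satisfy the conclusions of Lemma \ref{energy}, then $\sigma$ is constant.
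\end{lemma}

These lemmas give $u_i+a_iu_N=0$ in $\Omega$ for some $a\in\R^n$. Thus each level set $\{u=h\}$, $0<h<1$, is the graph of an affine function with gradient $a$. Letting $h\to0$, we see that the same holds for $\partial\Omega$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{measure}]
Let $x\in\Omega$ and $r=\min\{\delta(x),1\}$. Apply Proposition \ref{hopf} to $v_{te_N}/t$ and let $t\to0^+$. By Fatou's lemma,
\begin{equation}\label{uN}
u_N(x)\geq c\,r^{2s}\int_\Omega\frac{d\mu(y)}{(r+|y-x|)^{N+2s}}>0.
\end{equation}
Integration along vertical lines gives
\[
\mu\{y:|y'-x'|<r,\ \varrho(y)<T\}=\int_{B'_r(x')}u(y',\varphi(y')+T)\,dy'.
\]
With $T=D_0$, this and \eqref{uN} give $u_N\geq c$ in $S$. By (R3) and Corollary \ref{cor-reg}, $u/\delta^s$ is continuous and positive on $\overline\Omega$. So for $T=r$ and $x\in V$, the last integral is at least $c_Vr^{n+s}$. Then \eqref{uN} gives $u_N\geq c_V\delta^{s-1}$ in $V$.

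We next show that
\begin{equation}\label{fdecay}
0\leq f(u(x))\leq C\varrho(x)^{-2s}\qquad\text{if }T:=\varrho(x)\geq4D_0.
\end{equation}
Let $B$ be the ball with centre $x-\frac T2e_N$ and radius $T/(4(1+L))$. For $y\in B$ we have $x-y\in\cC$ and $\varrho(y)\geq T/4$. Hence $t_1<u(y)\leq u(x)$, and $f(u(y))\geq f(u(x))\geq0$. Testing the equation with a rescaled bump function $0\leq\zeta\in C_c^\infty(B)$, we obtain
\[
cT^Nf(u(x))\leq\int_{\R^N}u\,\hl\zeta\leq CT^{N-2s},
\]
which is \eqref{fdecay}.

It follows that
\begin{equation}\label{osc}
|u(x)-u(y)|\leq C\min\Big\{1,\frac{|x-y|}{1+\delta(x)}\Big\}^s\qquad\text{for }x\in\overline\Omega,\ y\in\R^N.
\end{equation}
For bounded $\delta(x)$ this is Corollary \ref{cor-reg}. For large $\delta(x)$ it follows from \eqref{fdecay} and (R1) with $r=\delta(x)/2$.

Now consider the integral of $u_N$ over the intersection of a vertical line with $B_r(x)\cap\{\delta>D\}$. It is at most the oscillation of $u$ in $B_r(x)$, and also at most $\omega_0(D)=1-\inf_{\{\delta>D\}}u$. By \eqref{osc} and the inequality $\min\{p,q\}\leq p^sq^{1-s}$, we obtain \eqref{mu} with $\omega=C\omega_0^{1-s}$.
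\end{proof}

Note that $\eta$ need not vanish on $\partial\Omega$ in Lemma \ref{energy}. This is where we use that $b$ is constant.

\begin{proof}[Proof of Lemma \ref{energy}]
\textbf{Step 1: Level sets.} Let $Z=\R^n\times(0,1)$ and $Z_0=\R^n\times[0,1)$, with points $z=(x',h)$ and $\tz=(y',l)$. Define $g$ on $Z_0$ by
\[
u(x',g(x',h))=h\quad\text{for }0<h<1,\qquad g(x',0)=\varphi(x').
\]
The map $X(z)=(x',g(z))$ is a $C^1$ diffeomorphism of $Z$ onto $\Omega$ that transports $dz$ to $d\mu$. We have $\partial_ig=\sigma_i\circ X$, so $g$ is $L$-Lipschitz in $x'$, and $\partial_hg=1/(u_N\circ X)$. By \eqref{grad},
\begin{equation}\label{gh}
\partial_hg\geq c\,h^{1/s-1}\qquad\text{in }Z.
\end{equation}
By Lemma \ref{measure} and the positivity of $u/\delta^s$, the reverse bound $\partial_hg\leq Ch^{1/s-1}$ holds on each compact subset of $Z_0$, with $C$ depending on the subset. Thus $g$ is locally Lipschitz on $Z_0$ for the metric
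\[
\dd(z,\tz)=|x'-y'|+|h^{1/s}-l^{1/s}|.
\]
Let $\cT$ be the space of $\dd$-Lipschitz functions with compact support in $Z_0$. We will use the bound
\begin{equation}\label{int}
\sup_{z\in Z}\int_Z\min\{1,\dd\}\,\dd^{-n-2s}\,d\tz<\infty.
\end{equation}
To see it, take $s<\gamma<\min\{1,2s\}$ and note that
\[
\int_{\R^n}\dd^{\gamma-n-2s}dy'=C|h^{1/s}-l^{1/s}|^{\gamma-2s}\leq C|h-l|^{\gamma/s-2}.
\]

For $x'\neq y'$ define
\[
\cG_g(z,\tz)=\begin{cases}\displaystyle\int_{-\infty}^{g(\tz)-g(z)}K(y'-x',t)\,dt&\text{if }l<h,\\[3mm]
\displaystyle-\int_{g(\tz)-g(z)}^{\infty}K(y'-x',t)\,dt&\text{if }l>h.\end{cases}
\]
Then $\cG_g(\tz,z)=-\cG_g(z,\tz)$. For $l<h$, \eqref{gh} gives
\begin{equation}\label{gap}
g(z)-g(\tz)\geq c(h^{1/s}-l^{1/s})-L|x'-y'|.
\end{equation}
So the half-line of integration has distance at least $c\,\dd(z,\tz)$ from the origin, and
\begin{equation}\label{Gbound}
|\cG_g(z,\tz)|\leq C\,\dd(z,\tz)^{-n-2s}.
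\end{equation}
By \eqref{int}, the following integrals converge absolutely for $\phi\in\cT$:
\[
I_g(\phi)=\frac12\int_Z\int_Z\cG_g(z,\tz)\big(\phi(z)-\phi(\tz)\big)\,dz\,d\tz-\int_Zf(h)\phi(z)\,dz.
\]

\medskip\noindent\textbf{Step 2: The boundary flux.} We claim that there is a constant $\kappa_{N,s}$ such that
\begin{equation}\label{flux}
I_g(\phi)=\kappa_{N,s}\,b^2\int_{\R^n}\phi(x',0)\,dx'\qquad\text{for all }\phi\in\cT.
\end{equation}
Let $x=X(z)$. For every $y\in\R^N$,
\[
u(x)-u(y)=\int_0^h1_{\{y_N\leq g(y',l)\}}\,dl-\int_h^11_{\{y_N>g(y',l)\}}\,dl.
\]
By Fubini's theorem, for $\e>0$,
\[
\int_{|y'-x'|>\e}(u(x)-u(y))K(x-y)\,dy=\int_{|y'-x'|>\e}\cG_g(z,\tz)\,d\tz.
\]
The truncated kernel is even. By (R2), the left-hand side therefore tends to $f(h)$ as $\e\to0$, locally uniformly in $Z$. Multiply by $\phi(z)$, integrate, and use the antisymmetry of $\cG_g$. This gives $I_g(\phi)=0$ if $\phi\in\cT$ vanishes near $\{h=0\}$.

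Now let $\phi\in\cT$ be arbitrary. Put $\zeta(p)=\min\{1,(2-p)_+\}$ and $\zeta_\e(h)=\zeta(h/\e)$. By the previous case, $I_g(\phi)=I_g(\phi\zeta_\e)$. Write
\[
\phi(z)\zeta_\e(h)-\phi(\tz)\zeta_\e(l)=\phi(z)\big(\zeta_\e(h)-\zeta_\e(l)\big)+\zeta_\e(l)\big(\phi(z)-\phi(\tz)\big).
\]
By dominated convergence, the contribution of the last term tends to zero, and so does $\int f\phi\zeta_\e$. Hence
\begin{equation}\label{layer}
I_g(\phi)=\lim_{\e\to0}\frac12\int_Z\int_Z\cG_g(z,\tz)\,\phi(z)\big(\zeta_\e(h)-\zeta_\e(l)\big)\,dz\,d\tz.
\end{equation}

We substitute $h=\e p$, $l=\e q$ and $y'=x'+r\xi$, where $r=\e^{1/s}$. The Jacobian is $r^{n+2s}$. By \eqref{Gbound}, the new integrand is dominated by
\[
C\big(|\xi|+|p^{1/s}-q^{1/s}|\big)^{-n-2s}|\zeta(p)-\zeta(q)|,
\]
and $x'$ ranges over a bounded set. This majorant is integrable. Indeed, it vanishes unless $\min\{p,q\}<2$ and $\max\{p,q\}>1$, and its integral in $\xi$ is at most
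\[
C\min\{1,|p-q|\}\,|p-q|^{-2s}\max\{p,q\}^{2s-2}.
\]

Fix $x'$ and put $a=\nabla\varphi(x')$. At the boundary point $(x',\varphi(x'))$ we have $u/\delta^s\to b$ and $\varrho/\delta\to\sqrt{1+|a|^2}$. Therefore
\[
\frac{g(x'+r\xi,\e q)-g(x',\e p)}r\to a\cdot\xi+\sqrt{1+|a|^2}\;b^{-1/s}\big(q^{1/s}-p^{1/s}\big).
\]
Consequently $r^{n+2s}\cG_g$ converges for $\xi\neq0$ and $p\neq q$. The integral of its limit over $\xi\in\R^n$ equals $\operatorname{sgn}(p-q)\int_HK$, where $H\subset\R^N$ is a half-space at distance $b^{-1/s}|p^{1/s}-q^{1/s}|$ from the origin. Since $K$ is radial and homogeneous,
\[
\int_HK=C(N,s)\,b^2\,|p^{1/s}-q^{1/s}|^{-2s},
\]
whatever the slope $a$. Dominated convergence in \eqref{layer} now proves \eqref{flux}.

\medskip\noindent\textbf{Step 3: Comparison with a translate.} For $\tau>0$ let $g^\tau(x',h)=g(x'+\tau e_i,h)$. This function describes a translate of $u$, which solves $(\ast)$ in a translate of $\Omega$ with the same constant $b$. Thus $I_{g^\tau}=I_g$ by \eqref{flux}. Put
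\[
\sigma^\tau=\frac{g^\tau-g}\tau,\qquad k_\tau(z,\tz)=\int_0^1K\big(y'-x',g_\theta(\tz)-g_\theta(z)\big)\,d\theta,\qquad g_\theta=(1-\theta)g+\theta g^\tau.
\]
Then $\cG_{g^\tau}-\cG_g=\tau(\sigma^\tau(\tz)-\sigma^\tau(z))k_\tau$, and so
\begin{equation}\label{linear}
\int_Z\int_Z\big(\sigma^\tau(z)-\sigma^\tau(\tz)\big)\big(\phi(z)-\phi(\tz)\big)k_\tau(z,\tz)\,dz\,d\tz=0\qquad\text{for all }\phi\in\cT.
\end{equation}
Each $g_\theta$ satisfies \eqref{gap}, so $0<k_\tau\leq C\dd^{-N-2s}$ uniformly in $\tau$. The function $\sigma^\tau$ is locally $\dd$-Lipschitz, and it takes values between $\inf\sigma_i$ and $\sup\sigma_i$. As $\tau\to0$, we have $\sigma^\tau\to\sigma_i\circ X$ and $k_\tau\to K(X(z)-X(\tz))$ almost everywhere. Since \eqref{linear} is linear, it suffices to treat $\sigma=\sigma_i$.

We write $\eta$ also for $\eta\circ X\in\cT$, and a tilde denotes evaluation at $\tz$. For $w=(\sigma^\tau-t)_+$ and $v=M-\sigma^\tau$ we have
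\begin{align*}
(\sigma^\tau-\tilde\sigma^\tau)(\eta^2w-\tilde\eta^2\tilde w)&\geq(w-\tilde w)(\eta^2w-\tilde\eta^2\tilde w)=(\eta w-\tilde\eta\tilde w)^2-(\eta-\tilde\eta)^2w\tilde w,\\
(v-\tilde v)\Big(\frac{\eta^2}v-\frac{\tilde\eta^2}{\tilde v}\Big)&=(\eta-\tilde\eta)^2-\Big(\eta\sqrt{\tilde v/v}-\tilde\eta\sqrt{v/\tilde v}\Big)^2.
\end{align*}
Where $\eta=\tilde\eta=1$, the last square is at least $(\log v-\log\tilde v)^2$. Testing \eqref{linear} with $\eta^2w$ and with $\eta^2/v$ gives \eqref{cacc} and \eqref{log} for $\sigma^\tau$ and $k_\tau$.

Finally we let $\tau\to0$. On the left-hand sides we use Fatou's lemma. On the right-hand sides we use dominated convergence, since $(\eta-\tilde\eta)^2\dd^{-N-2s}$ is integrable by \eqref{int}.
\end{proof}

The last lemma uses only the properties of $\mu$ in Lemma \ref{measure}.

\begin{proof}[Proof of Lemma \ref{liouville}]
\textbf{Step 1: Interaction with the layer.} For $r\geq1$ and measurable $W$ we have
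\begin{equation}\label{hardy}
\int_\Omega\frac{W^2\,d\mu}{(r+\delta)^{1+2s}}\leq C\cE(W)+\frac C{r^{1+2s}}\int_SW^2dx.
\end{equation}
To see this, multiply $W(x)^2\leq2(W(x)-W(y))^2+2W(y)^2$ by $(r+|x-y|)^{-N-2s}$ and integrate over $\Omega\times S$ with respect to $d\mu(x)\,dy$. Then use that $dy\leq C\,d\mu(y)$ on $S$ and that
\[
\int_S\frac{dy}{(r+|x-y|)^{N+2s}}\geq\frac c{(r+\delta(x))^{1+2s}},\qquad\int_\Omega\frac{d\mu(x)}{(r+|x-y|)^{N+2s}}\leq\frac C{r^{1+2s}}.
\]
The second bound follows from \eqref{mu}.

\medskip\noindent\textbf{Step 2: An energy estimate in terms of the layer.} Let $a_0\in\R^n$, $x_0=(a_0,\varphi(a_0))$, $R\geq1$ and $t\in\R$. Put
\[
\rho_x=R+|x-x_0|,\qquad\eta(x)=(R/\rho_x)^{N/2},\qquad w=(\sigma-t)_+,\qquad W=\eta w.
\]
We claim that there are $R_1$ and $C$, independent of $a_0$ and $t$, such that
\begin{equation}\label{core}
\cE(W)\leq C\lambda(R)\int_SW^2dx\qquad\text{for }R\geq R_1.
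\end{equation}
By \eqref{mu}, $W\in L^2(\mu)$. Inequality \eqref{cacc} holds for this $\eta$, as one sees by applying it to $(\eta-\e)_+$ and using Fatou's lemma. Define $J=J_1+J_2$ by
\[
J_1(x,y)=\rho_x^{-2}|x-y|^{2-N-2s}1_{\{|x-y|\leq\rho_x\}},\qquad J_2(x,y)=\rho_x^{-1-2s}\rho_y^{-n}\min\Big\{\frac{\rho_x}{\rho_y},\frac{\rho_y}{\rho_x}\Big\}^s.
\]
Then
\begin{equation}\label{schur}
(\eta(x)-\eta(y))^2K(x-y)\leq C\eta(x)\eta(y)\sqrt{J(x,y)J(y,x)}.
\end{equation}
Indeed, assume that $\rho_x\leq\rho_y$. If $|x-y|\leq\rho_x$, then $\rho_y\leq2\rho_x$ and $|\eta(x)-\eta(y)|\leq C\eta(x)|x-y|/\rho_x$, so \eqref{schur} holds with $J_1$. Otherwise $\rho_y\leq2|x-y|$, and the left-hand side is at most
\[
C\eta(x)^2\rho_y^{-N-2s}=C\eta(x)\eta(y)\sqrt{J_2(x,y)J_2(y,x)}.
\]

Let $d=1+\delta(x)$, so that $1\leq d\leq\rho_x$, and put $\Theta(x)=\min\{\lambda(R),d^{-1-2s}\}$. Summing \eqref{mu} over dyadic shells, centred at $x$ for $J_1$ and at $x_0$ for $J_2$, we find for all $D\geq0$ that
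\begin{equation}\label{Jint}
\begin{split}
\int_{\{\delta>D\}}J(x,y)\,d\mu(y)&\leq C\omega(D)\Big(\rho_x^{-2}\int_0^{\rho_x}r^{-2s}\min\{1,r/d\}^{s^2}dr+\rho_x^{-1-2s}\Big)\\
&\leq C\omega(D)\Theta(x).
\end{split}
\end{equation}
In the last step we used \eqref{lam}, by which the bracket is bounded both by $C\lambda(\rho_x)$ and by $Cd^{-1-2s}\lambda(\rho_x/d)$.

Fix $\e\in(0,1)$ and $D>0$. Let $\chi=\e$ on $\{\delta>D\}$ and $\chi=1$ elsewhere. By \eqref{cacc}, \eqref{schur} and Young's inequality,
\[
\cE(W)\leq C\int_\Omega W(x)^2\int_\Omega\frac{\chi(x)}{\chi(y)}J(x,y)\,d\mu(y)\,d\mu(x).
\]
By \eqref{Jint}, the inner integral is at most $C(\e+\omega(D))\Theta(x)$ if $\delta(x)>D$, and at most $C\lambda(R)/\e$ otherwise. In particular $\cE(W)<\infty$. In the first region we apply \eqref{hardy} with $r^{-1-2s}=\lambda(R)$, and in the second with $r=1$. This gives
\[
\cE(W)\leq C(\e+\omega(D))\Big(\cE(W)+\lambda(R)\int_SW^2\Big)+\frac{C(1+D)^{1+2s}}\e\lambda(R)\Big(\cE(W)+\int_SW^2\Big).
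\]
Choose $\e$ small and $D$ large, and then $R_1$ large. The terms with $\cE(W)$ on the right are absorbed, and \eqref{core} follows.

If $t=\sup_S\sigma$, then \eqref{core} gives $\cE(W)=0$. So $W$ is constant, and it vanishes on $S$. Hence
\begin{equation}\label{supS}
\sup_\Omega\sigma=\sup_S\sigma.
\end{equation}

\medskip\noindent\textbf{Step 3: A reverse H\"older inequality.} Apply Proposition \ref{poincare} to $W$ on $S_r(a)$ and integrate in $a$. For $r\geq1$ we obtain
\[
\int_SW^2dx=\int_{\R^n}(W^2)_{S_r(a)}\,da\leq\frac C{\lambda(r)}\cE(W)+\int_{\R^n}(W)_{S_r(a)}^2\,da.
\]
Take $r=\theta R$ with a small fixed $\theta$. Since $\lambda(R)\leq\theta\lambda(\theta R)$, \eqref{core} allows us to absorb the first term on the right. Moreover $\eta\geq c$ on $S_R(a_0)$, and $\eta^2\leq CR^N(R+|a-a_0|)^{-N}$ on $S_R(a)$. Hence there is $R_0$ such that
\begin{equation}\label{RH}
(w^2)_{S_R(a_0)}\leq C\int_{\R^n}\frac R{(R+|a-a_0|)^N}\,(w)_{S_R(a)}^2\,da\qquad\text{for all }R\geq R_0,\ a_0\in\R^n.
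\end{equation}

\medskip\noindent\textbf{Step 4: A measure estimate.} Suppose that $\sigma$ is not constant. After an affine change we may assume that $\inf_\Omega\sigma=0$ and $\sup_\Omega\sigma=1$. Replacing $\sigma$ by $1-\sigma$ if necessary, we find arbitrarily large $R$ such that
\begin{equation}\label{half}
|S_R(0)\cap\{\sigma\leq\tfrac12\}|\geq\tfrac12|S_R(0)|.
\end{equation}
Fix such an $R$. Let $\eta$ now be a cutoff function equal to $1$ on $S_R(0)$, supported in a ball of radius $CR$, with $0\leq\eta\leq1$ and Lipschitz constant $1/R$. By \eqref{mu} and \eqref{lam}, $\cE(\eta)\leq CR^n\lambda(R)$.

For $\e\in(0,\frac14)$ put $\ell=\big(-\log(2(1+\e-\sigma))\big)_+$. By \eqref{log}, $\cE(\ell;S_R(0))\leq CR^n\lambda(R)$. By \eqref{half}, $\ell$ vanishes on at least half of $S_R(0)$. Proposition \ref{poincare} therefore gives $(\ell^2)_{S_R(0)}\leq C$, and so
\begin{equation}\label{small}
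|S_R(0)\cap\{\sigma>1-\e\}|\leq\frac C{\log^2(4\e)}\,|S_R(0)|.
\end{equation}

\medskip\noindent\textbf{Step 5: Iteration.} Let $\hat\sigma=(\sigma-1+\e)/\e$, so that $\hat\sigma\leq1$. For $\beta\in(0,\frac12)$, to be chosen, and $j\geq0$ set
\[
r_j=\beta^24^{-j}R,\qquad k_j=\tfrac12(1-2^{-j/2}),\qquad w_j=(\hat\sigma-k_j)_+,
\]
and
\[
m_j=\sup\big\{(w_j)_{S_{r_j}(a)}:|a|\leq\tfrac14(1+2^{-j})R\big\}.
\]
Then $0\leq w_j\leq1$ and $w_{j+1}\leq w_j^2/(k_{j+1}-k_j)\leq C2^{j/2}w_j^2$.

Assume that $r_j\geq R_0$, and apply \eqref{RH} to $w_j$ at the scale $r_j$, with $|a_0|\leq\frac14(1+2^{-j-1})R$. Where $|a-a_0|\leq2^{-j-3}R$, the averages on the right are at most $m_j$. The remaining region contributes at most $C2^jr_j/R=C\beta^22^{-j}$. Since $r_{j+1}=r_j/4$, we conclude that
\begin{equation}\label{rec}
m_{j+1}\leq C_12^{j/2}\big(m_j^2+\beta^22^{-j}\big),
\end{equation}
where $C_1\geq1$ is independent of $j,\beta,\e$ and $R$.

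Fix $\beta=1/(4C_1)$. By \eqref{small} we can then fix $\e$, independently of $R$, such that $m_0\leq\beta$. By \eqref{rec} and induction, $m_j\leq\beta2^{-j/2}$ up to and including the first index $j(R)$ with $r_{j(R)}<R_0$. For large $R$ we have $r_{j(R)}\geq R_0/4$. Hence
\[
\int_{S_{R_0/4}(a)}(\hat\sigma-\tfrac12)_+\,dx\leq C\,2^{-j(R)/2}\qquad\text{for }|a|\leq R/4.
\]
Let $R\to\infty$ through radii satisfying \eqref{half}. Then $j(R)\to\infty$, so $\hat\sigma\leq\frac12$ in $S$. This means that $\sigma\leq1-\e/2$ in $S$, which contradicts \eqref{supS}.
\end{proof}

\section{Generalization}\label{gen}
When $A>0$, the boundary of $\Omega$ could touch that of a translate during the sliding. We exclude this as in the case of interior tangency in \cite{FJ}. No corner situation arises, and no connectedness is needed.

\begin{satz}[Theorem \ref{main2} for $A>0$]
Assume {\rm(H)}, and let $\Omega$ satisfy interior and exterior ball conditions with a uniform radius $r_0\in(0,1]$. Then $\Omega$ is a half-space and $u$ depends only on the distance to $\partial\Omega$.
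\end{satz}
\begin{proof}
By (R3) there is $\gamma>0$ such that
\begin{equation}\label{exp}
|u(x)-b\,\delta(x)^s|\leq C\delta(x)^{s+\gamma}\qquad\text{whenever }\delta(x)\leq r_0.
\end{equation}
We verify \eqref{sep}. Let $\xi\in\cC$ with $v_\xi\geq0$, and suppose that $\delta(x_j+\xi)\to0$ for some $x_j\in\partial\Omega$. Fix $r\in(0,r_0/2)$ and put $y_j=x_j-r\nu(x_j)$. Then $\delta(y_j)=r$ and $\delta(y_j+\xi)\leq r+o(1)$. The constant $b$ in \eqref{exp} is the same at both points, so
\[
\limsup_{j\to\infty}v_\xi(y_j)\leq Cr^{s+\gamma}.
\]
On the other hand $0\leq\varrho(x_j)\leq A$. Proposition \ref{slide}(i), applied in the interior ball of radius $r_0$ at $x_j$, gives $v_\xi(y_j)\geq cr^s$ with $c$ independent of $j$ and $r$. For small $r$ these two bounds are incompatible. Thus \eqref{sep} holds.

By Proposition \ref{slide}(ii), $\Omega+\overline\cC\subset\Omega$. Together with \eqref{trap}, this shows that $\Omega$ is the epigraph of the $L$-Lipschitz function $x'\mapsto\inf\{t:(x',t)\in\Omega\}$. The tangent planes of the $C^2$ hypersurface $\partial\Omega$ are then never vertical, so this function is of class $C^2$. Theorem \ref{epi} completes the proof.
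\end{proof}

\section{Appendix}
We use the notation of Section \ref{proof}. The proof is a standard chaining argument.

\begin{prop}\label{poincare}
For $R\geq1$, $a\in\R^n$ and bounded measurable $w$,
\[
\int_{S_R(a)}\big(w-(w)_{S_R(a)}\big)^2dx\leq\frac C{\lambda(R)}\,\cE(w;S_R(a)).
\]
\end{prop}
\begin{proof}
Write $B'=B'_R(a)$ and $E=\cE(w;S_R(a))$. The map $(x',t)\mapsto(x',\varphi(x')+t)$ identifies $B'\times(1,2)$ with $S_R(a)$ and preserves Lebesgue measure. On $S$ we have $u_N\geq c$ and $|x-y|\leq C(1+|x'-y'|)$. Hence
\[
\int_{S_R(a)}\int_{S_R(a)}\frac{(w(x)-w(y))^2}{(1+|x'-y'|)^{N+2s}}\,dx\,dy\leq CE.
\]
Let $\bar w(x')=\int_1^2w(x',t)\,dt$. For every $y$,
\[
\int_1^2(w(x',t)-\bar w(x'))^2dt\leq\int_1^2(w(x',t)-w(y))^2dt.
\]
Averaging over $y\in S_R(a)\cap S_1(x')$ and integrating in $x'$, we get
\begin{equation}\label{vert}
\int_{S_R(a)}(w-\bar w)^2dx\leq CE.
\end{equation}

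For $r>0$ let $P(r)$ be the integral of $(\bar w(x')-\bar w(y'))^2$ over the pairs $x',y'\in B'$ with $|x'-y'|<r$. Dividing the segment from $x'$ to $y'$ into $j$ equal parts and using the Cauchy--Schwarz inequality gives $P(2R)\leq j^{n+2}P(2R/j)$. Take $j=2^i$ and $r_i=2^{1-i}R$, and sum over all $i\geq0$ with $r_i\geq1$. Since
\[
\sum_ir_i^{-N-2s}1_{\{|x'-y'|<r_i\}}\leq C(1+|x'-y'|)^{-N-2s},
\]
Jensen's inequality yields
\[
CE\geq\sum_ir_i^{-N-2s}P(r_i)\geq\frac{P(2R)}{(2R)^{n+2}}\sum_ir_i^{1-2s}\geq c\lambda(R)R^{-n}P(2R).
\]
Finally, $P(2R)=2|B'|\int_{B'}(\bar w-(\bar w)_{B'})^2dx'$. Together with \eqref{vert} and $\lambda(R)\leq1$, this proves the claim.
\end{proof}

\end{document}
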